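\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremmain}{Theorem}
\renewcommand{\thetheoremmain}{\Alph{theoremmain}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ud}{\dot{\mathbf{U}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\sE}{\mathsf{E}}
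\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quadratic invariants and $q$-Howe dualities in types $\mathbf{BCD}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in all four cases, of the $q$-Howe dualities of
Sartori and Tubbenhauer for the orthogonal and symplectic coideal subalgebras.
The raising operator that is not of type $\mathbf A$ is right multiplication by a
quadratic invariant, and the lowering operator is its adjoint. We also correct
the double centralizer statement in the orthogonal case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n$ and $k$ be positive integers, with $n$ even in all symplectic
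statements. The ground field is $\K=\C(q)$.

\subsection{The framework}

Which operators on the symmetric or exterior algebra of $\C^n\otimes\C^k$
commute with the group $\Or_n$ or $\Sp_n$? Howe \cite{Ho1,Ho2} showed that they
are generated by polarizations, multiplications by quadratic invariants, and
the corresponding contractions. These span a Lie algebra $\g$, which is
$\sp_{2k}$ or $\so_{2k}$.

Noumi--Umeda--Wakayama \cite{NUW} quantized the pair $(\Or_n,\sp_2)$, and found
that $\so_n$ has to be deformed in a non-standard way. Sartori--Tubbenhauer
\cite{ST} quantized all four dualities, replacing the group by a coideal
subalgebra of $\U_q(\gl_n)$. They introduce two web categories, derive each
defining relation of $\U_q(\g)$ in them, and check the web relations on tensors.

Later, Wenzl \cite{We} and Aboumrad \cite{Ab} treated the exterior orthogonal
case with $q$-Clifford algebras. The most direct proof known to us that covers
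all four cases is due to Bae--Kwon \cite{BK}, who also handle orthosymplectic
superalgebras. They take tensor powers of explicit modules, verify in two
appendices that the resulting actions are well defined and commute, and obtain
semisimplicity from Watanabe's theory of classical weight modules.

Our point is that Howe's own description of $\g$ survives quantization, and
that it makes almost all of these verifications unnecessary.

\subsection{Main result and proof strategy}

\subsubsection{The four dualities}

Let $V$ be the vector representation of $\U_q(\gl_n)$. Choose a group $G$ and a
sign $s$. They determine a space $A$, a coideal subalgebra
$\U'\subset\U_q(\gl_n)$ and a Lie algebra $\g$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ccccc}
\toprule
G & s & \U' & A & \g\\
\midrule
\Or_n & -1 & \U'_q(\so_n) & (\ext_q^\bullet V)^{\otimes k} & \so_{2k}\\
\Or_n & +1 & \U'_q(\so_n) & (\Sym_q^\bullet V)^{\otimes k} & \sp_{2k}\\
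\Sp_n & -1 & \U'_q(\sp_n) & (\ext_q^\bullet V)^{\otimes k} & \sp_{2k}\\
\Sp_n & +1 & \U'_q(\sp_n) & (\Sym_q^\bullet V)^{\otimes k} & \so_{2k}\\
\bottomrule
\end{array}
\]
Let $\B\subset\End(A)$ be the image of $\U'$ if $G=\Sp_n$. If $G=\Or_n$, let
$\B$ be generated by this image and by the action $\sigma$ of the reflection
$\mathrm{diag}(-1,1,\dots,1)$.

For a partition $\lambda$ put $\nu=\lambda$ if $s=1$, and $\nu=\lambda^\T$ if
$s=-1$. Let $\cP$ be the set of those $\lambda$ for which $\nu$ has at most $k$
parts and which satisfy $\lambda_1^\T+\lambda_2^\T\le n$ (for $\Or_n$),
respectively $\lambda_1^\T\le n/2$ (for $\Sp_n$). For $\lambda\in\cP$ put
\[
\mu_\lambda=(\nu_k,\dots,\nu_1)+s\tfrac n2(1,\dots,1).
\]
We write $L(\mu)$ for the simple module of lowest weight $\mu$ over the
idempotented quantum group $\Ud_q(\g)$.

\begin{theoremmain}\label{thm:main}
In all four cases the type $\mathbf A$ action of $\U_q(\gl_k)$ on $A$ extends to
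an action of $\Ud_q(\g)$ that commutes with $\B$, and in particular with $\U'$.
For $s=-1$ this is an action of $\U_q(\g)$. Moreover:
\begin{enumerate}
\item[(a)] There is a bimodule decomposition
\[
A\cong\textstyle\bigoplus_{\lambda\in\cP}H_\lambda\otimes L(\mu_\lambda)
\]
with pairwise non-isomorphic, absolutely simple $\B$-modules $H_\lambda$. The
actions of $\B$ and $\Ud_q(\g)$ generate each other's centralizer.
\item[(b)] At $q=1$ the two actions become Howe's. Each $H_\lambda$ specializes
to the simple $G$-module labeled by $\lambda$, and each $L(\mu_\lambda)$ has
the classical character.
\item[(c)] Let $G=\Or_n$ with $n$ odd. Then $\U'_q(\so_n)$ and $\Ud_q(\g)$
generate each other's centralizer on the even and on the odd degree part of
$A$. They do so on all of $A$ if and only if $s=1$ and $n>2k$.
\end{enumerate}
\end{theoremmain}

This is the main theorem of \cite{ST}, together with the decompositions of
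\cite[Section~7.1]{ST} (whose labels list the coordinates of $\mu_\lambda$ in
reverse order). One clause had to be corrected, see Remark~\ref{rem:odd}.

\subsubsection{Outline of the argument}

The space $A$ is an algebra, and it carries an anisotropic Hermitian form. Only
one pair of Chevalley generators $\sE_k,\sF_k$ has to be added to
$\U_q(\gl_k)$. We let $\sE_k$ be \emph{right multiplication by a quadratic
invariant}, and $\sF_k$ its normalized \emph{adjoint}. Then:
\begin{itemize}
\item Commutation with $\U'$ is a formal consequence of the coideal property.
The only computation takes place in $V\otimes V$ (Lemma~\ref{lem:inv}).
\item Only one defining relation of $\U_q(\g)$ needs work, the one for
$[\sE_k,\sF_k]$. It reduces to three one-line identities
(Proposition~\ref{prop:key}).
\item The Serre relations and semisimplicity follow together from the existence
of the form (Proposition~\ref{prop:serre}).
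\end{itemize}
The centralizers are then determined by setting $q=1$. Beyond textbook
material, we quote the monomial basis of $A$, the coideal property of $\U'$,
and Howe's classical theorem. We use no representation theory of $\U'$.

\subsection{Some further remarks}

\begin{remark}\label{rem:odd}
In \cite{ST} the double centralizer property is asserted for $\U'_q(\so_n)$ on
all of $A$ whenever $n$ is odd. This fails already for $n=1$: there
$\U'_q(\so_1)=\K$, while $\Ud_q(\g)$ preserves the parity of the degree. The
reason is that $-1\in\Or_n$ acts by this parity, and not trivially. Part (c)
proves the assertion of \cite{ST} in exactly the range in which it is true.
Part (a) repairs it in general, and covers even $n$ as well. The extension of
$\U'_q(\so_n)$ by a reflection appears in \cite{We}.
\end{remark}

\begin{remark}
The ingredients have the following origins. The quadratic invariants go back
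to Noumi \cite{No}, and they are the cups and dots of \cite{ST}. That these
must be attached on the right is also observed in \cite{ST}. The expression of
$\sE_k$ as an iterated coproduct of Hayashi's operators \cite{Ha} underlies
\cite{NUW,We,Ab,BK}; we use it for a single $\mathfrak{sl}_2$-relation. The
compatibility of such coideals with $*$-structures was studied by Letzter
\cite{Le2}. Proposition~\ref{prop:serre} is a standard argument with
contravariant forms, cf.\ \cite[Chapters~9--11]{Ka}. Specializing at $q=1$ is
the method of \cite{ST}, to which we add a comparison of traces in order to
handle the infinite-dimensional cases. We do not construct the web categories
of \cite{ST}, nor do we treat the super case of \cite{BK}.
\end{remark}

\subsection{Conventions}

We put $t=q^s$, and $\ell=1$ for $\Or_n$, $\ell=2$ for $\Sp_n$. Further,
\[
[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad
\{m\}=\frac{q^{2m}-1}{q^2-1}=q^{m-1}[m],\qquad
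\{m\}!=\{1\}\cdots\{m\}.
\]

Let $\varepsilon_1,\dots,\varepsilon_k$ be orthonormal. The simple roots of
$\g$ are $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$ for $j<k$, and
\[
\alpha_k=\varepsilon_c+\varepsilon_k,\qquad
\text{where $c=k$ for $\sp_{2k}$ and $c=k-1$ for $\so_{2k}$.}
\]
(For $\so_2$ there is no $\alpha_k$, and everything about it is to be omitted.)
The idempotents of $\Ud_q(\g)$ are indexed by
$\mu\in\Z^k+\frac n2(1,\dots,1)$. Thus a module is a space graded by these
weights, with operators $\sE_j,\sF_j$ of degrees $\alpha_j,-\alpha_j$ satisfying
the quantum Serre relations and
\begin{equation}\label{eq:EF}
[\sE_i,\sF_j]=\delta_{ij}\frac{\sK_j-\sK_j^{-1}}{t_j-t_j^{-1}}.
\end{equation}
Here $t_j=t^{(\alpha_j,\alpha_j)/2}$, and $\sK_j$ acts on the weight $\mu$ by
$t^{(\alpha_j,\mu)}$. These relations do not change if $t$ is replaced by $q$.
For $s=-1$ the space $A$ has finitely many weights, all in the weight lattice
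of $\g$. In that case an action of $\Ud_q(\g)$ is the same as one of
$\U_q(\g)$, with the same image.

Two actions \emph{generate each other's centralizer} if every operator
commuting with one of them agrees, on any given finite-dimensional subspace,
with an operator coming from the other. For $s=-1$ this is the literal double
centralizer property. For $s=1$ the centralizers are infinite products, so the
phrase has to be read in this way.

\section{A reminder on type $\mathbf A$ and on the coideals}

\subsection{Quantum matrices}

As in \cite{ST}, the comultiplication of $\U_q(\gl_n)$ is
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,
\]
and $V$ has a weight basis $v_1,\dots,v_n$ with $E_iv_{i+1}=v_i$ and
$F_iv_i=v_{i+1}$. The module $V\otimes V$ is the sum of the submodule $V_+$
spanned by all $v_i\otimes v_i$ and $q^{-1}v_i\otimes v_j+v_j\otimes v_i$, and
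the submodule $V_-$ spanned by all
\[
\xi_{ij}=qv_i\otimes v_j-v_j\otimes v_i\qquad(i<j).
\]
The same formulas with $t$ in place of $q$ define $\U_t(\gl_k)$, with generators
$\sE_j,\sF_j,\sK_j$ for $j<k$, its vector representation $W$ with basis
$w_1,\dots,w_k$, and $W_\pm\subset W\otimes W$.

Let $A$ be the tensor algebra of $V\otimes W$ modulo the quadratic relations
$(V_+\otimes W_{-s})\oplus(V_-\otimes W_{s})$. By construction, it is a module
algebra for commuting actions of $\U_q(\gl_n)$ and $\U_t(\gl_k)$. In terms of
$x_{ia}=v_i\otimes w_a$, the relations read, for $i<j$ and $a<b$,
\begin{equation}\label{eq:rel}
\begin{aligned}
x_{ja}x_{ia}&=st\,x_{ia}x_{ja},& x_{ib}x_{ia}&=sq\,x_{ia}x_{ib},\\
x_{ja}x_{ib}&=s\,x_{ib}x_{ja},&
x_{jb}x_{ia}&=s\,x_{ia}x_{jb}+(q-q^{-1})x_{ib}x_{ja},
\end{aligned}
\end{equation}
together with $x_{ia}^2=0$ if $s=-1$. For $s=1$ this is the algebra of quantum
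matrices. For $s=-1$ it is, after reversing the order of the columns, the
quantum exterior algebra of $V\otimes W$. It is well known
\cite{BZ}, \cite[Section~4.2]{CKM} that the monomials
$x^m=\prod x_{ia}^{m_{ia}}$, ordered row by row and with $m_{ia}\le1$ if
$s=-1$, form a basis of $A$.

By the third relation in \eqref{eq:rel}, ordering a monomial column by column
changes it only by a sign. Hence multiplication identifies $A$ with the tensor
product of its $k$ column algebras as a $\U_q(\gl_n)$-module, and with the
tensor product of its $n$ row algebras as a $\U_t(\gl_k)$-module. Each column
algebra is $\Sym_q^\bullet V$ or $\ext_q^\bullet V$, so $A$ is the space of the
introduction. On a single column we have
\begin{equation}\label{eq:column}
E_ix^m=[m_{i+1}]\,x^{m+\varepsilon_i-\varepsilon_{i+1}},\qquad
F_ix^m=[m_i]\,x^{m-\varepsilon_i+\varepsilon_{i+1}},
\end{equation}
and the same formulas hold for $\sE_j,\sF_j$ on a single row.

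A monomial with column degrees $d=(d_1,\dots,d_k)$ is given the \emph{weight}
$d+s\frac n2(1,\dots,1)$. The weight spaces $A_\mu$ are finite-dimensional
$\U_q(\gl_n)$-modules, and \eqref{eq:EF} holds for $i,j<k$.

\subsection{A Hermitian form}

Divide the rows into consecutive \emph{blocks} of size $\ell$, so that row $i$
lies in block $\beta(i)=\lceil i/\ell\rceil$. Let complex conjugation act on
$\K$, fixing $q$. We equip $A$ with the Hermitian form for which the monomials
are orthogonal and
\begin{equation}\label{eq:form}
\|x^m\|^2=\textstyle\prod_{i,a}q^{-\beta(i)m_{ia}}\{m_{ia}\}!.
\end{equation}
This form is anisotropic. Indeed, a non-zero vector can be rescaled so that its
coefficients are regular at $q=1$ and do not all vanish there, and then its
norm is positive at $q=1$. All operators below are homogeneous, so they have
adjoints.

\begin{lemma}\label{lem:adj}
The operators $K_i$ and $\sK_j$ are self-adjoint, and for $i<n$, $j<k$ we have
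\[
F_i^*=q^{1+\beta(i)-\beta(i+1)}K_i^{-1}E_i,\qquad \sF_j^*=t\,\sK_j^{-1}\sE_j.
\]
\end{lemma}

\begin{proof}
These formulas define antilinear anti-involutions $*$ of $\U_q(\gl_n)$ and
$\U_t(\gl_k)$, fixing the Cartan generators and satisfying
$\Delta\circ*=(*\otimes*)\circ\Delta$. The form is the product of the forms on
the columns, so for $F_i$ it suffices to consider one column. There the claim
follows from \eqref{eq:column} and
\[
\|x^{m-\varepsilon_i+\varepsilon_{i+1}}\|^2\big/\|x^m\|^2
=q^{\beta(i)-\beta(i+1)}\{m_{i+1}+1\}/\{m_i\}.
\]
For $\sF_j$ argue with one row instead. The function $\beta$ is constant on
it, and if $t\neq q$, then all factorials in \eqref{eq:form} equal $1$.
\end{proof}

In the same way, $*$ is the adjoint on $V\otimes V$ for the product of the
forms with $\langle v_i,v_j\rangle=\delta_{ij}q^{-\beta(i)}$.

\subsection{The coideal subalgebras}

We use the algebras of \cite[Section~5]{ST}. The algebra $\U'_q(\so_n)$ is
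generated by
\[
B_i=F_i-K_i^{-1}E_i\qquad(1\le i<n).
\]
The algebra $\U'_q(\sp_n)$ is generated by $E_i,F_i,K_i^{\pm1}$ for odd $i$,
and by
\[
B_i=F_i-K_i^{-1}\big[E_{i+1},[E_{i-1},E_i]_{q^{-1}}\big]_{q^{-1}}
\qquad(i<n\text{ even}),
\]
where $[y,z]_{q^{-1}}=yz-q^{-1}zy$. Both are left coideals, that is,
$\Delta(\U')\subset\U_q(\gl_n)\otimes\U'$, see \cite{Le1,KP}. Since $*$
commutes with $\Delta$, the subalgebra $\U'^*$ is a left coideal too.

The reflection $\sigma$ is the algebra automorphism of $A$ that negates the
generators in the first row. It is self-adjoint and commutes with
$\U_t(\gl_k)$.

\section{The last node of the Dynkin diagram}

\subsection{The quadratic invariant}

For $1\le r\le N=n/\ell$ put $\hat\omega_r=v_r\otimes v_r$ in the orthogonal
case, and $\hat\omega_r=\xi_{2r-1,2r}$ in the symplectic case. Let
\[
\hat\omega=\textstyle\sum_{r=1}^Nq^{(1-\ell)r}\hat\omega_r\in V\otimes V.
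\]

\begin{lemma}\label{lem:inv}
The vector $\hat\omega$ spans a trivial module for both $\U'$ and $\U'^*$.
\end{lemma}

\begin{proof}
In the orthogonal case
$F_i\hat\omega=v_{i+1}\otimes v_i+q^{-1}v_i\otimes v_{i+1}=K_i^{-1}E_i\hat\omega$,
and $B_i^*=-B_i$.

In the symplectic case we work in $V_-$. There $E_i$ replaces an index $i+1$ of
a basis vector $\xi$ by $i$, and $F_i$ does the opposite; the result is zero if
this is impossible or repeats an index. So each $\hat\omega_r$ is trivial for
the generators with odd index, and these generate a $*$-stable subalgebra. For
the $B_i$ we may shift indices and take $i=2$. Then
\[
B_2\xi_{12}=\xi_{13},\qquad B_2\xi_{34}=-q\,\xi_{13},\qquad
B_2\xi_{24}=\xi_{34}-q^{-3}\xi_{12},
\]
and $B_2$ kills the remaining $\hat\omega_r$. The first two equations give
$B_2\hat\omega=0$. For weight reasons, $\xi_{24}$ is the only basis vector whose
image under $B_2$ involves some $\hat\omega_r$. As
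$\|\xi_{34}\|^2=q^{-2}\|\xi_{12}\|^2$, the third equation gives
$\langle\hat\omega,B_2\xi_{24}\rangle=0$. Hence $B_2^*\hat\omega=0$.
\end{proof}

Let $\omega_r,\omega\in A$ be the images of $\hat\omega_r,\hat\omega$ under the
$\U_q(\gl_n)$-equivariant map $v_i\otimes v_j\mapsto x_{ic}x_{jk}$. We define
\[
\Omega\colon A\to A,\qquad y\mapsto y\,\omega.
\]
This operator raises weights by $\alpha_k$.

\begin{lemma}\label{lem:commute}
Both $\Omega$ and $\Omega^*$ commute with $\B$. Moreover, $\Omega$ commutes with
$\sF_j$ for $j<k$.
\end{lemma}

\begin{proof}
Let $u\in\U'$ or $u\in\U'^*$. By the coideal property and Lemma~\ref{lem:inv},
\[
u(y\omega)=\textstyle\sum(u_{(1)}y)(u_{(2)}\omega)=(uy)\,\omega.
\]
So $\Omega$ commutes with $\U'$ and $\U'^*$, and taking adjoints shows that
$\Omega^*$ does too. The same holds for $\sigma$ in the orthogonal case, because
$\sigma\omega=\omega$.

Next, $\sF_j\omega_r=0$ for all $j<k$. This is clear unless $j=c=k-1$, in which
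case $\sF_j\omega_r$ is the image of $\hat\omega_r$ in the last column algebra.
But then $\g=\so_{2k}$, and $\hat\omega_r\in V_{-s}$ is a defining relation of
that algebra. Therefore
$\sF_j(y\omega)=(\sF_jy)\omega+(\sK_j^{-1}y)(\sF_j\omega)=(\sF_jy)\omega$.
\end{proof}

We also need to move $\omega_r$ past the later blocks:
\begin{equation}\label{eq:past}
x_{ib}\,\omega_r=t^{(\alpha_k,\varepsilon_b)}\,\omega_r\,x_{ib}
\qquad\text{if $\beta(i)>r$ and $b\in\{c,k\}$.}
\end{equation}
For $b=c$ this is immediate from the two relations on the left in
\eqref{eq:rel}. If $c=k-1$, then applying $\sF_{k-1}$ to the case $b=c$ gives
the case $b=k$, since $\sF_{k-1}\omega_r=0$ and $\sK_{k-1}\omega_r=\omega_r$.

\subsection{The commutator relation}

Put $p=t_k^2$, so that $\sK_k\Omega=p\,\Omega\sK_k$.

\begin{proposition}\label{prop:key}
There is $\gamma\in\mathbb Q(q)$, with a simple pole at $q=1$, such that
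\[
\Omega^*\Omega-p\,\Omega\Omega^*=\gamma\,(\sK_k^2-1).
\]
\end{proposition}

\begin{proof}
The columns before column $c$ form a tensor factor of $A$ on which $\Omega$ and
$\sK_k$ act as the identity. So we may discard them and assume $c=1$.

\smallskip\noindent\textbf{Tensor products.}
Call two operators $(e,\kappa)$ a \emph{$\gamma$-pair} if
\[
\kappa^*=\kappa,\qquad \kappa e=p\,e\kappa,\qquad
e^*e-p\,ee^*=\gamma(\kappa^2-1).
\]
If $(e_1,\kappa_1)$ and $(e_2,\kappa_2)$ are $\gamma$-pairs, then so is
\begin{equation}\label{eq:tensor}
(e,\kappa)=(e_1\otimes\kappa_2+1\otimes e_2,\ \kappa_1\otimes\kappa_2).
\end{equation}
Indeed, the mixed terms of $e^*e-pee^*$ are
$e_1^*\otimes(\kappa_2e_2-pe_2\kappa_2)=0$ and its adjoint. The other terms add
up to $\gamma(\kappa_1^2-1)\otimes\kappa_2^2+\gamma\,1\otimes(\kappa_2^2-1)
=\gamma(\kappa^2-1)$.

\smallskip\noindent\textbf{One block.}
Let $D$ be the algebra generated by the first block, with the form given by
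$\|x^m\|^2=\prod\{m_{ia}\}!$. Let $e$ be right multiplication by $\omega_1$ on
$D$, and let $\kappa$ act by $q^\ell t^{(\alpha_k,d)}$ in column degrees $d$.
We claim that $(e,\kappa)$ is a $\gamma_0$-pair for some $\gamma_0$ with a simple
pole at $q=1$. Only the last condition needs checking. Note that for an
operator $f$ sending the monomials injectively to monomials, $f^*f$ and $ff^*$
are diagonal, and their non-zero entries are ratios of norms.

If $s=-1$, then $D$ has an orthonormal basis $1,y,z,yz$, and
$\omega_1=[\ell]\,yz$. On this basis
\[
e^*e-pee^*=[\ell]^2\,\mathrm{diag}(1,0,0,-p),\qquad
\kappa^2=\mathrm{diag}(p^{-1},1,1,p).
\]
So $\gamma_0=[\ell]^2/(p^{-1}-1)$ works.

If $s=1$ and $G=\Or_n$, then $D=\K[x]$, $\omega_1=x^2$, $p=q^4$ and
$\kappa x^m=q^{2m+1}x^m$. The claim, with $\gamma_0=\{2\}/(q^2-1)$, is the
identity
\[
\{m+2\}\{m+1\}-q^4\{m\}\{m-1\}=\{2\}\{2m+1\}.
\]

If $s=1$ and $G=\Sp_n$, then $p=q^2$, and $D$ is the algebra of quantum
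$2\times2$ matrices. The element $\omega_1=qx_{11}x_{22}-x_{12}x_{21}$ is a
multiple of the quantum determinant, hence central. Inserting it after the
power of $x_{11}$ gives
\[
x_{11}^{a}x_{12}^{b}x_{21}^{b'}x_{22}^{a'}\,\omega_1
=q^{b+b'+1}\,x_{11}^{a+1}x_{12}^{b}x_{21}^{b'}x_{22}^{a'+1}
-x_{11}^{a}x_{12}^{b+1}x_{21}^{b'+1}x_{22}^{a'}.
\]
Regard $D$ as a tensor product of two spaces, with bases indexed by $(a,a')$
and by $(b,b')$. Then $(e,\kappa)$ is obtained by \eqref{eq:tensor} from
$(e_0,\kappa_0)$ and $(-e_0,\kappa_0)$, where $e_0$ raises both exponents by one
and $\kappa_0=q^{a+a'+1}$. These are $\gamma_0$-pairs for $\gamma_0=1/(q^2-1)$,
because
\[
\{a+1\}\{a'+1\}-q^2\{a\}\{a'\}=\{a+a'+1\}.
\]

\smallskip\noindent\textbf{All blocks.}
Multiplication identifies $A$ with $D^{\otimes N}$, where the form on the $r$th
factor is rescaled by $q^{-r\deg}$. This rescaling multiplies $e^*$ by
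$q^{-2r}$, so $(q^re,\kappa)$ is a $\gamma_0$-pair on the $r$th factor. By
\eqref{eq:past}, right multiplication by $\omega_r$ is
$1^{\otimes(r-1)}\otimes e\otimes(q^{-\ell}\kappa)^{\otimes(N-r)}$. Hence
\[
q^n\Omega=\textstyle\sum_{r=1}^N
1^{\otimes(r-1)}\otimes q^re\otimes\kappa^{\otimes(N-r)},\qquad
\sK_k=\kappa^{\otimes N}.
\]
By \eqref{eq:tensor} this is a $\gamma_0$-pair, and we take
$\gamma=q^{-2n}\gamma_0$.
\end{proof}

We can now define the two missing generators:
\begin{equation}\label{eq:def}
\sE_k=\Omega,\qquad
\sF_k=-\frac{p}{\gamma\,(t_k-t_k^{-1})}\,\Omega^*\sK_k^{-1}.
\end{equation}
The scalar in \eqref{eq:def} is regular and non-zero at $q=1$. By
Lemma~\ref{lem:commute}, both operators commute with $\B$.

All relations \eqref{eq:EF} hold. For $i=j=k$, Proposition~\ref{prop:key} gives
\[
[\Omega,\Omega^*\sK_k^{-1}]=(\Omega\Omega^*-p^{-1}\Omega^*\Omega)\sK_k^{-1}
=-p^{-1}\gamma\,(\sK_k-\sK_k^{-1}).
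\]
For $j<k$ we have $[\sE_k,\sF_j]=0$ by Lemma~\ref{lem:commute}. Taking adjoints,
$\Omega^*$ commutes with $\sK_j^{-1}\sE_j$, that is,
$\sE_j\Omega^*=t^{-(\alpha_j,\alpha_k)}\Omega^*\sE_j$. Since
$\sE_j\sK_k^{-1}=t^{(\alpha_j,\alpha_k)}\sK_k^{-1}\sE_j$, we get
$[\sE_j,\sF_k]=0$.

\subsection{The Serre relations and semisimplicity}

Let $H(\mu)\subset A_\mu$ be the common kernel of all $\sF_j$. It is a
$\B$-module.

\begin{proposition}\label{prop:serre}
The operators $\sE_j,\sF_j$ define an action of $\Ud_q(\g)$ on $A$, and
$A\cong\bigoplus_\mu H(\mu)\otimes L(\mu)$ as a bimodule.
\end{proposition}

\begin{proof}
Let $\widetilde\U$ be defined like $\Ud_q(\g)$, but without the Serre relations.
We have shown that it acts on $A$. On each weight space, the adjoints of
$\sE_j$ and $\sF_j$ are multiples of $\sF_j$ and $\sE_j$. So if $M\subset A$ is
a submodule, then so is $M^\perp$, and $A=M\oplus M^\perp$ by anisotropy.

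Let $0\ne y\in H(\mu)$. By \eqref{eq:EF}, the module $\widetilde\U y$ is spanned
by the monomials in the $\sE_j$ applied to $y$, so its weight space of weight
$\mu$ is $\K y$. A proper submodule $M$ of it is thus orthogonal to $y$. Then
$M^\perp\supset\widetilde\U y\supset M$, and so $M=0$. Hence $\widetilde\U y$ is
simple.

The universal $\widetilde\U$-module of lowest weight $\mu$ also has a
one-dimensional lowest weight space, and therefore a unique simple quotient.
Both $\widetilde\U y$ and $L(\mu)$ are such quotients, so
$\widetilde\U y\cong L(\mu)$.

Each $\sF_j$ lowers the non-negative integer $\sum_a(k+1-a)d_a$, where $d$
denotes the column degrees. So every non-zero submodule of $A$ meets some
$H(\mu)$. It follows that the sum of all the modules $\widetilde\U y$ has zero
orthogonal complement, and hence equals $A$. Thus $A$ is a direct sum of modules
$L(\mu)$, with multiplicity spaces $H(\mu)$. In particular, the Serre relations
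hold on $A$.
\end{proof}

This proves the first two assertions of Theorem~\ref{thm:main}.

\section{Proof of the dualities}

\subsection{A reminder on the classical case}

Let $\bar A$ be the symmetric ($s=1$) or exterior ($s=-1$) algebra of
$\C^n\otimes\C^k$. We realize $G$ as the stabilizer of $\hat\omega|_{q=1}$. The
Lie algebra $\g$ acts on $\bar A$ by the operators
$\sum_ix_{ia}\partial_{ib}+s\frac n2\delta_{ab}$, the multiplications by
quadratic $G$-invariants, and the corresponding contractions.

\begin{theorem}[{Howe \cite{Ho1,Ho2}, see also \cite[Chapter~5]{CW}}]
\label{thm:howe}
As a $(G,\g)$-module,
$\bar A\cong\bigoplus_{\lambda\in\cP}\bar H_\lambda\otimes\bar L(\mu_\lambda)$.
Here the $\bar H_\lambda$ are the pairwise non-isomorphic simple $G$-modules
labeled by $\lambda$, and $\bar L(\mu)$ is the simple $\g$-module of lowest
weight $\mu$.
\end{theorem}

\subsection{De-quantization and the centralizers}

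\begin{proof}[Proof of Theorem~\ref{thm:main}\,(a) and (b)]
Let $\cO\subset\K$ be the local ring of functions regular at $q=1$. Let $A_\cO$
be the $\cO$-span of the monomials, and let $\B_\cO$ be the $\cO$-algebra
generated by the given generators of $\B$.

\smallskip\noindent\textbf{The operators at $q=1$.}
The norms \eqref{eq:form} and the scalar in \eqref{eq:def} are units of $\cO$.
So $\B_\cO$ and all $\sE_j,\sF_j$ preserve $A_\cO$, and they act on
$A_\cO/(q-1)A_\cO=\bar A$. The form becomes the Fock form, for which $x_{ia}$
and $\partial_{ia}$ are adjoint. For $j<k$ the operators $\sE_j,\sF_j$ become
polarizations. The operator $\sE_k$ becomes multiplication by a non-zero
invariant of weight $\alpha_k$, and $\sF_k$ becomes a multiple of the
corresponding contraction, normalized by \eqref{eq:EF}. These are Chevalley
generators for Howe's action of $\g$.

In terms of matrix units, $B_i$ becomes $e_{i+1,i}-e_{i,i+1}$ in the orthogonal
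case, and these elements generate $\so_n$. In the symplectic case it becomes
$e_{i+1,i}+e_{i-1,i+2}$. Write $\sp_n=\Sym^2(P_1\oplus\dots\oplus P_N)$, where
$P_r$ is the plane of the $r$th block. The generators with odd index give all
$\Sym^2P_r$. The element $B_{2r}$ gives a non-zero vector in the simple module
$P_r\otimes P_{r+1}$ over these, and brackets give the rest of $\sp_n$. Finally,
$\Or_n$ is generated by $\mathrm{SO}_n$ and the reflection. So in all cases the
$\bar H_\lambda$ are simple and pairwise non-isomorphic as $\B_\cO$-modules.

\smallskip\noindent\textbf{The multiplicity spaces at $q=1$.}
The lattice $H(\mu)\cap A_\cO$ is $\B_\cO$-stable and is a direct summand of
$A_\mu\cap A_\cO$. Its reduction is therefore a $\B_\cO$-submodule of $\bar A_\mu$
of dimension $\dim H(\mu)$, and it consists of lowest weight vectors. By
Theorem~\ref{thm:howe}, $H(\mu)=0$ unless $\mu=\mu_\lambda$ for some
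$\lambda\in\cP$. Moreover, $H_\lambda:=H(\mu_\lambda)$ either is zero or reduces
to all of $\bar H_\lambda$.

Let $b\in\B_\cO$, and let $\mu$ be any weight. Compute the trace of $b$ on
$A_\mu$ by Proposition~\ref{prop:serre}, put $q=1$, and compare with
Theorem~\ref{thm:howe}. This gives an equality of finite sums
\[
\sum_{\lambda\in\cP,\ H_\lambda\ne0}\dim L(\mu_\lambda)_\mu\,
\tr(b\,|\,\bar H_\lambda)
=\sum_{\lambda\in\cP}\dim\bar L(\mu_\lambda)_\mu\,\tr(b\,|\,\bar H_\lambda).
\]
Characters of non-isomorphic simple modules are linearly independent. Taking
$\mu=\mu_\lambda$ thus shows that $H_\lambda\neq0$ for every $\lambda\in\cP$.
Taking all $\mu$ shows that $L(\mu_\lambda)$ and $\bar L(\mu_\lambda)$ have the
same character. This proves (b).

\smallskip\noindent\textbf{The centralizers.}
For a finite set $S\subset\cP$ consider the map
\begin{equation}\label{eq:onto}
\B_\cO\longrightarrow\textstyle\bigoplus_{\lambda\in S}
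\End_\cO(H_\lambda\cap A_\cO).
\end{equation}
It is surjective modulo $q-1$ by the density theorem, and hence surjective by
Nakayama's lemma. So the $H_\lambda$ are absolutely simple and pairwise
non-isomorphic. The $L(\mu_\lambda)$ are simple and pairwise non-isomorphic as
well, and they have only scalar endomorphisms. The centralizers of $\Ud_q(\g)$
and of $\B$ are therefore $\prod_\lambda\End_\K(H_\lambda)$ and
$\prod_\lambda\End_\K(L(\mu_\lambda))$. Jacobson's density theorem completes the
proof of (a).
\end{proof}

\subsection{The orthogonal case without the reflection}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(c)]
The surjectivity of \eqref{eq:onto} holds with $\U'$ in place of $\B$, by the
same argument, whenever the $\bar H_\lambda$ with $\lambda\in S$ are simple and
pairwise non-isomorphic over $\so_n$. For odd $n$ we have
$\Or_n=\mathrm{SO}_n\times\{\pm1\}$, and $-1$ acts on $\bar H_\lambda$ by
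$(-1)^{|\lambda|}$. So all $\bar H_\lambda$ remain simple, and those with
$|\lambda|$ of a fixed parity remain non-isomorphic. Since
$H_\lambda\otimes L(\mu_\lambda)$ lies in degrees congruent to $|\lambda|$
modulo $2$, the first claim follows.

Two different $\bar H_\lambda$ become isomorphic over $\so_n$ only if they
differ by the determinant. This replaces the length $\lambda_1^\T$ of the first
column by $n-\lambda_1^\T$. If $s=1$ and $n>2k$, then all $\lambda\in\cP$ have
$\lambda_1^\T\le k<n/2$. So no such pair occurs, and the double centralizer
property holds on all of $A$.

In the remaining cases write $n=2a+1$. Then $\ext_q^aV$ and $\ext_q^{a+1}V$ are
$\U_q(\gl_n)$-direct summands of $A$, in degrees $a$ and $a+1$. For $s=-1$ they
lie in the first column. For $s=1$ we have $k\ge a+1$, and they lie in
$V^{\otimes a}$ and $V^{\otimes(a+1)}$.

Let $v_I$, for $I\subset\{1,\dots,n\}$, be the monomial basis of
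$\ext_q^\bullet V$. Suppose that $i\in I$ and $i+1\notin I$, and let $I'$ be
obtained from $I$ by replacing $i$ with $i+1$. By \eqref{eq:column} we have
$B_iv_I=v_{I'}$ and $B_iv_{I'}=-q^{-1}v_I$, while $B_i$ kills the monomials
containing both or neither of $i,i+1$. Hence
\[
v_I\longmapsto(-q)^{-\sum_{i\in I}i}\;v_{\{1,\dots,n\}\setminus I}
\]
is a $\U'_q(\so_n)$-isomorphism $\ext_q^aV\to\ext_q^{a+1}V$. Extended by zero,
it is an operator on $A$ that commutes with $\U'_q(\so_n)$ and changes the parity
of the degree. No operator coming from $\Ud_q(\g)$ changes this parity.
\end{proof}

\end{document}
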